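# Self-Trapping at Any Coupling in the Spin-Boson Model with Quantum $1/f^\eta$ Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of the zero-temperature spin-boson model with quantum $1/f^\eta$ noise for all $0<\eta<1$. We prove that the spin traps itself at every nonzero coupling. It creates a bias $b(t)\propto t^\eta$, given by the reorganization energy accumulated up to time $t$, and tunneling freezes. The coherence decays as $-\Omega/b(t)$, where $\Omega$ is the tunneling splitting, and the polarization approaches its limit with the relative correction $-\Omega^2/2b(t)^2$. Both laws are asymptotically exact and contain no fitted parameter. The coherent and pseudo-coherent regimes found in simulations are therefore two transients that lead to the same type of final state.

## I. Introduction

Whether a two-state system keeps tunneling in contact with an environment is decided largely by the slowest environmental modes [1,2]. This question is important for solid-state qubits, whose noise spectra grow toward zero frequency [3].

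In the spin-boson model, the environment enters through the spectral density $J(\omega)\propto\alpha\omega^s$. For $0<s\le1$, the zero-temperature equilibrium state is delocalized at weak coupling and localized at strong coupling [4–6]. Relaxation to the ground state has been proved for weakly coupled, infrared-regular baths [7]. Simulations of the sub-Ohmic dynamics distinguish coherent, incoherent, and pseudo-coherent motion [8–11]. Nalbach and Thorwart observed that slow sub-Ohmic modes act on a polarized spin as a time-dependent bias [12].

Negative exponents $s=-\eta$ describe quantum $1/f^\eta$ noise. Abdi and Plenio studied a membrane with $s=-1$ by approximate numerical methods [13]. Otterpohl *et al.* [14] obtained the dynamic regime diagram down to $s=-0.75$ from tensor-network simulations. They found a coherent and a pseudo-coherent regime. In the former, they fitted the polarization by an exponentially damped oscillation and extracted an empirical dephasing rate.

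These simulations cover finite times and leave the final state open. Renormalization-group arguments predict equilibrium localization at every coupling for $s=0$ [15], which suggests localization for $s<0$ too. Equilibrium reasoning cannot settle this, however. For $s<0$ the reorganization energy is infinite and the Hamiltonian is unbounded from below, so there is no ground state to relax to. To our knowledge, no long-time result has been proved in this range at nonzero tunneling.

In this work, we solve the long-time problem for all $-1<s<0$ and all couplings, without a weak-coupling or Markov approximation. We first show that a strong low-frequency bath forces the spin to stay nearly constant over long intervals. Each such interval leaves a record in the outgoing field. By energy conservation, the record then keeps the bath coordinate away from the region where tunneling is possible. This yields the exact tails of the polarization and the coherence.

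## II. Model

We use the conventions of Ref. [14] at zero temperature and without infrared cutoff ($\hbar=1$):

$$
H=H_B+V,\qquad H_B=\int_0^\infty\omega\,a_\omega^\dagger a_\omega\,d\omega,\qquad V=\tfrac12(\Omega\sigma_x+\xi\sigma_z).
\tag{1}
$$

The bath coordinate is $\xi=\varphi(g)$, where $\varphi(k)=\int(\bar k\,a_\omega+k\,a_\omega^\dagger)\,d\omega$ and

$$
g(\omega)^2=J(\omega)=2\alpha\,\omega_c^{1+\eta}\,\omega^{-\eta}e^{-\omega/\omega_c}.
\tag{2}
$$

We take $\alpha,\Omega,\omega_c>0$ and $0<\eta<1$. These are all the negative exponents for which the noise variance $\|g\|^2$ is finite.

We write $A(t)=e^{iHt}Ae^{-iHt}$ and $\psi_t=e^{-iHt}\psi$. The polarization is $P(t)=\langle\sigma_z(t)\rangle$ and the coherence is $C(t)=\langle\sigma_x(t)\rangle$. The initial state $\psi$ is any unit vector in the space $\mathcal D$ on which all powers of $H_B+\hat N$ are defined, where $\hat N$ is the boson number. This includes the factorized state $|{\uparrow}\rangle\otimes|0\rangle$ of Ref. [14].

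The operator $H$ is essentially self-adjoint on $\mathcal D$ by Nelson's commutator theorem [16]. For $\Omega=0$, the propagator is a spin-dependent displacement operator times $e^{-iH_Bt}$, up to a phase [17]. The Dyson series in $\Omega$ then shows that $e^{-iHt}$ preserves $\mathcal D$, because $\omega^rg\in L^2$ for all $r\ge0$. All commutators below are evaluated on $\mathcal D$.

The response kernel of the bath and its integral are

$$
K(t)=\int_0^\infty J(\omega)\sin\omega t\,d\omega=2\alpha\omega_c^2\,\Gamma(1-\eta)\,\mathrm{Im}\,(1-i\omega_ct)^{\eta-1},
$$

$$
b(t)=\int_0^tK(u)\,du=2\alpha\omega_c\,|\Gamma(-\eta)|\,\big[\mathrm{Re}\,(1+i\omega_ct)^\eta-1\big].
\tag{3}
$$

For $t\ge0$ we have $K(t)\ge0$. The $r$th derivative of $K$ is $O(t^{\eta-1-r})$, and $b(t)$ grows as $t^\eta$.

## III. Method

In the derivations we set $\omega_c=1$. The symbol $\lesssim$ hides constants that may depend on the model parameters, on $\psi$, and on fixed exponents, but not on time. A quantity is *negligible* if it is $O(t^{-N})$ for every $N$.

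We work with the fields $X_k(u)=e^{iHu}\varphi(e^{-i\omega u}k)e^{-iHu}$, as in input-output theory [18]. At equal times they commute with the spin and obey $[X_k,X_l]=2i\,\mathrm{Im}\langle k,l\rangle$. Their equation of motion is

$$
\dot X_k(u)=\kappa_k(u)\,\sigma_z(u),\qquad \kappa_k(u)=-\mathrm{Im}\int g\,k\,e^{-i\omega u}\,d\omega .
\tag{4}
$$

For $k=e^{i\omega t}g$ and $u\le t$, this gives

$$
\xi(t)=X_k(u)-\int_u^tK(t-v)\,\sigma_z(v)\,dv .
\tag{5}
$$

**Lemma 1.** Let $[k]_u=\|k\|+\int_0^u|\kappa_k|$. For $\psi\in\mathcal D$ and $u\ge0$,

$$
\|X_{k_1}(u)\cdots X_{k_p}(u)\psi\|\lesssim[k_1]_u\cdots[k_p]_u .
$$

*Proof.* At $u=0$ this is the usual bound of fields by $(\hat N+1)^{1/2}$. By Eq. (4), the derivative of the product is $\sum_j\kappa_{k_j}\sigma_z\prod_{i\ne j}X_{k_i}$. Integration and induction on $p$ give the claim. ∎

For $\xi$, the lemma gives a factor $O((1+u)^\eta)$. For $\varphi((i\omega)^rg)$ with $r\ge1$, the factor is $O(1)$, since the derivatives of $K$ are integrable. This applies in particular to the velocity $\Pi=i[H,\xi]=\varphi(i\omega g)$.

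We will often use Hölder's inequality for a self-adjoint $A$,

$$
\|A\phi\|\le\|\phi\|^{1-1/p}\,\|A^p\phi\|^{1/p}.
\tag{6}
$$

Let $F$ be a smooth, possibly matrix-valued function, bounded together with its derivatives. Then

$$
i[H_B,F(\xi)]=\Pi F'(\xi)+iF''(\xi)\int\omega J\,d\omega,\qquad
\|\Pi F(\xi)\psi_t\|\lesssim\|F(\xi)\psi_t\|^{1-1/p}
\tag{7}
$$

for every $p$. The identity follows from the canonical commutation relations. For the inequality, commute $\Pi^p$ through $F(\xi)$ and use Lemma 1 and Eq. (6).

Next we construct fields that record the spin. Given a large final time $t$, set

$$
\delta=\frac{1-\eta}8,\quad \rho=\frac{\eta\delta}2,\quad \tau=t^\delta,\quad y=t^{-2\delta},\quad W=t^{1-\delta},\quad B=t^\rho .
\tag{8}
$$

Fix a smooth function $0\le\theta\le1$ that equals $1$ on $[-\frac14,\frac14]$ and is supported in $[-\frac12,\frac12]$.

Fix also a real, even Schwartz function $w$ with $\int w^2=1$, which vanishes at all nonzero integers and whose Fourier transform is supported in $[-4,4]$. One obtains such a $w$ by multiplying $\sin(\pi u)/\pi u$ by a Schwartz function of small bandwidth. Put $f=w^2$ and $\hat f(\omega)=\int f(u)e^{i\omega u}du$.

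The *record* with center $c$ is $Z_c=X_{h_c}$, where

$$
h_c(\omega)=-\frac{i\,\hat f(\omega\tau)\,e^{i\omega c}}{\pi g(\omega)} .
$$

By Eq. (4), it accumulates a time average of the spin:

$$
\dot Z_c(u)=f_c(u)\,\sigma_z(u),\qquad f_c(u)=\tau^{-1}f\big((u-c)/\tau\big).
\tag{9}
$$

Since $\eta>0$, we have $\|h_c\|^2\lesssim\tau^{-1-\eta}$ and $\|\omega^{-1/2}h_c\|^2\lesssim\tau^{-\eta}$. The standard inequality $\varphi(h)^2\le4\|\omega^{-1/2}h\|^2H_B+2\|h\|^2$ therefore gives

$$
\tau^\eta Z_c(u)^2\lesssim H_B(u)+1 .
\tag{10}
$$

A record of order one thus costs a large energy.

We call $c$ *admissible* if $(t-c)/\tau$ is a positive integer. In that case $f_c(t)=0$, so $Z_c(t)$ commutes with $\xi(t)$.

## IV. Dynamics of the Polarization and Coherence

Our main result is the following.

**Theorem.** Let $0<\eta<1$, let $\alpha,\Omega,\omega_c>0$, and put $\rho=\eta(1-\eta)/16$. There is a conserved observable $\Sigma$ with $\Sigma^2=1$ such that, for every unit vector $\psi\in\mathcal D$, the following holds as $t\to\infty$.

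(a) The probability that $|\xi(t)|\le\omega_c(\omega_ct)^\rho$ decays faster than every power of $t$.

(b) The spin freezes and the bath coordinate runs away:

$$
\|[\sigma_z(t)-\Sigma]\psi\|=O(t^{-\eta}),\qquad
\|[\xi(t)+b(t)\Sigma]\psi\|=O(1),\qquad
\langle H_B(t)\rangle=\tfrac12b(t)+O(1).
$$

(c) With $P_\infty=\langle\psi,\Sigma\psi\rangle$,

$$
C(t)=-\frac{\Omega}{b(t)}+O(t^{-\eta-\rho}),
\tag{11}
$$

$$
P(t)=P_\infty\left[1-\frac{\Omega^2}{2b(t)^2}\right]+O(t^{-2\eta-\rho}).
\tag{12}
$$

Inserting Eq. (3) gives

$$
C(t)\simeq-\frac{\Omega}{2\alpha\omega_c\,|\Gamma(-\eta)|\cos(\pi\eta/2)}\,(\omega_ct)^{-\eta}.
\tag{13}
$$

Both the exponent and the amplitude are independent of the initial state. For $s=-0.5$, a case simulated in Ref. [14], this reads $C(t)\simeq-\Omega/[2\alpha\omega_c\sqrt{2\pi\omega_ct}\,]$.

The remainder exponent $\rho$ is not optimized. Sections V and VI prove part (a), and Sec. VII proves parts (b) and (c).

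## V. Low-Frequency Response

Unitarity of boson scattering limits the spin susceptibility to a size of order $1/J(\omega)$. In equilibrium, this mechanism is familiar from the Shiba relation and from photon scattering off impurities [19,20]. For $\eta>0$, the limit vanishes as $\omega\to0$, whereas a spin that tunnels without radiating has a positive static susceptibility. The next lemma turns this conflict into a finite-time statement for nonstationary states.

**Lemma 2.** Let $I=[u_-,u_+]\subset[0,t]$ have length $|I|\ge t^{1-\delta/2}$. Let $\phi\in\mathcal D$ be a unit vector with $\langle\phi,H_B(u_\pm)\phi\rangle\le t^{\eta+\delta}$. Then there is an admissible center $c\in I$, at distance at least $|I|/5$ from both ends, such that

$$
\iint f_c(u)f_c(v)\,\|[\sigma_z(u)-\sigma_z(v)]\phi\|\,du\,dv=o(1)
\tag{14}
$$

as $t\to\infty$, uniformly in $I$ and $\phi$.

*Proof.* Let $\bar u$ be the midpoint of $I$ and set $w_I(u)=W^{-1/2}w((u-\bar u)/W)$. The tails of $w_I$ outside $I$ are negligible. Define

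$$
M(\omega)=\int w_I(u)e^{i\omega u}\sigma_z(u)\,du,\qquad \mu(\nu)=\frac{\|M(-\nu)\phi\|^2}{2\pi}.
$$

By Plancherel's theorem and $\|\dot\sigma_z\|=\Omega$, the function $\mu$ is a probability density with $\int\nu^2\mu\lesssim1$. The windowed response function is

$$
R(v)=i\int w_I(u+v)w_I(u)\,\langle\phi,[\sigma_z(u+v),\sigma_z(u)]\phi\rangle\,du=2\int\sin(\nu v)\,\mu(\nu)\,d\nu .
$$

It satisfies $|R|\le2$ and $\int|R|\lesssim W$. Hence $\chi(z)=\int_0^\infty e^{izv}R(v)\,dv$ is analytic in the upper half plane, with $|\chi|\lesssim W$ there. Moreover, $|\chi(-\omega)|=|\chi(\omega)|$ for real $\omega$, and

$$
\chi(iy)=\int\frac{2\nu}{\nu^2+y^2}\,\mu(\nu)\,d\nu .
\tag{15}
$$

*Incoming and outgoing waves.* For $\omega\ge8/W$, define $k_\omega$ by

$$
\int\overline{k_\omega(\omega')}\,g(\omega')\,e^{i\omega'u}\,d\omega'=w_I(u)e^{i\omega u}.
$$

This function is supported in $|\omega'-\omega|\le4/W$, where $\omega'$ and $J(\omega')$ are comparable to $\omega$ and $J(\omega)$. Thus $|k_\omega|^2\lesssim W/J(\omega)$ and $\|k_\omega\|^2\lesssim1/J(\omega)$.

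Let $A(u)$ be the annihilation part of $X_{k_\omega}(u)$. Put $A_\pm=A(u_\pm)$ and $\mathcal N(\omega)=\|A_+\phi\|^2+\|A_-\phi\|^2$. By the Cauchy–Schwarz inequality,

$$
\|A_\pm\phi\|^2\lesssim\frac1{J(\omega)}\int_{|\omega'-\omega|\le4/W}\|a_{\omega'}\phi_{u_\pm}\|^2\,d\omega' .
$$

Multiplying by $\omega J(\omega)$ and integrating, we obtain

$$
\int_{8/W}^\infty\omega J(\omega)\,\mathcal N(\omega)\,d\omega\lesssim\frac{t^{\eta+\delta}}{W}=y^2\,t^{-2\delta}.
\tag{16}
$$

The equation of motion is $\dot A=-\frac i2w_I(u)e^{i\omega u}\sigma_z(u)$. Integrating it gives $M(\omega)=2i(A_+-A_-)$, up to an operator of negligible norm. Since $A(u)^\dagger$ commutes with $\sigma_z(u)$, it also gives

$$
[A_+,A_-^\dagger]=\|k_\omega\|^2-\frac14\iint_{u_-<v<u<u_+}w_I(u)w_I(v)\,e^{i\omega(u-v)}\,[\sigma_z(u),\sigma_z(v)]\,du\,dv .
$$

The expectation of the right side is $\|k_\omega\|^2+\frac i4\chi(\omega)$, up to a negligible term. That of the left side has modulus at most $\|k_\omega\|^2+\mathcal N(\omega)$. Up to negligible terms, we conclude that

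$$
\mu(-\omega)\lesssim\mathcal N(\omega),\qquad |\chi(\omega)|\lesssim\frac1{J(\omega)}+\mathcal N(\omega)\qquad(\omega\ge8/W).
\tag{17}
$$

*Continuation to imaginary frequency.* Poisson's formula for the bounded analytic function $z\chi(z)/(z+iy)$ reads

$$
\tfrac12\chi(iy)=\int G(\omega)\chi(\omega)\,d\omega,\qquad G(\omega)=\frac{y}{\pi(\omega^2+y^2)}\,\frac{\omega}{\omega+iy}.
$$

We split $G=G_1+G_2$ with $G_1=G\,\theta(\omega/4)$. Both $G_2$ and its derivative have $L^2$ norm $O(y)$. The Fourier transform of $G_2$ therefore has $L^1$ norm $O(y)$. As $|R|\le2$, the contribution of $G_2$ is $O(y)$.

For $G_1$ we use $|G|\le\min\{|\omega|/y^2,\;y/(\omega^2+y^2)\}$. The range $|\omega|<8/W$ contributes $O(1/Wy^2)$, because $|\chi|\lesssim W$. On $8/W\le|\omega|\le2$ we apply Eq. (17). The term $1/J\lesssim|\omega|^\eta$ contributes $O(y^\eta)$, and the term $\mathcal N$ contributes $O(t^{-2\delta})$ by Eq. (16). Altogether,

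$$
|\chi(iy)|\lesssim y^\eta+t^{-2\delta}\to0 .
\tag{18}
$$

*Freezing.* Fix $\nu_*>1$. We split the negative frequencies in Eq. (15) at $8/W$ and $\nu_*$. Equations (16) and (17) control the middle range, and the second moment of $\mu$ controls the upper range. This gives

$$
\int_0^\infty\frac{2\omega}{\omega^2+y^2}\,\mu(-\omega)\,d\omega\lesssim\frac1{Wy^2}+\frac{t^{-2\delta}}{J(\nu_*)}+\nu_*^{-3}.
$$

Together with Eqs. (15) and (18), it follows that $\int2|\nu|\,\mu/(\nu^2+y^2)\lesssim\nu_*^{-3}+o(1)$. This weight is at least $1/\nu_*$ on $y\le|\nu|\le\nu_*$. Therefore

$$
m_t:=\int_{|\nu|>y}\mu(\nu)\,d\nu\lesssim\nu_*^{-2}+o(1).
$$

Since $\nu_*$ is arbitrary, $m_t\to0$ uniformly in $I$ and $\phi$.

Applying Plancherel's theorem to the translate of $w_I\sigma_z\phi$ by $\tau x$, we find

$$
\int w_I(u)^2\,\|[\sigma_z(u+\tau x)-\sigma_z(u)]\phi\|\,du\lesssim(y+W^{-1})\,\tau|x|+\sqrt{m_t}.
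$$

We integrate this against the rapidly decreasing function $f^*(x)=\sup_{|x'-x|\le1}f(x')$. The result is $o(1)$, because $y\tau\to0$ and $\tau/W\to0$. Almost all the weight of $w_I^2$ lies in the middle half of $I$. That half therefore contains a point $u_0$ with

$$
\int f^*(x)\,\|[\sigma_z(u_0+\tau x)-\sigma_z(u_0)]\phi\|\,dx=o(1).
$$

Choose an admissible $c$ with $|c-u_0|\le\tau$. Then $f_c(u_0+\tau x)\le f^*(x)/\tau$, and the triangle inequality gives Eq. (14). ∎

## VI. Escape of the Bath Coordinate

Energy conservation prevents a large record from coexisting with a small bath coordinate. Let $\Theta=\theta(\xi(t)/4B)$.

**Lemma 3.** The norm $\|\Theta\,[1-\theta(Z_c(t))]\psi\|$ is negligible, uniformly over admissible centers $c$.

*Proof.* We use the Schrödinger picture at time $t$. The fields $Z=\varphi(h)$, with $h=e^{-i\omega t}h_c$, and $\xi$ commute. Let $F=F(Z,\xi)$ be a smooth real cutoff function supported in

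$$
\mathcal U=\{|Z|\ge\tfrac18,\ |\xi|\le3B\}.
$$

It commutes with $V$. The IMS localization formula [21] gives, for $\Psi\in\mathcal D$,

$$
\langle F\Psi,HF\Psi\rangle=\mathrm{Re}\langle F\Psi,FH\Psi\rangle+\Big\langle\Psi,\int\omega\,|h\,\partial_ZF+g\,\partial_\xi F|^2\,d\omega\;\Psi\Big\rangle .
$$

By Eq. (10), $\tau^\eta=B^2$, and $V\ge-(|\xi|+\Omega)/2$, the left side is $\gtrsim B^2\|F\Psi\|^2$ for large $t$. The last term is $\lesssim\|\tilde F\Psi\|^2$ whenever $\tilde F=1$ on the support of $F$. Thus

$$
\|F\Psi\|\lesssim B^{-1}\big(\|\tilde FH\Psi\|+\|\tilde F\Psi\|\big).
$$

Start from $F=[1-\theta(Z)]\,\theta(\xi/4B)$ and iterate $p$ times, using nested cutoffs in $\mathcal U$ with uniformly bounded gradients. Since $\|H^j\psi_t\|$ is conserved, we obtain

$$
\|F\psi_t\|\lesssim B^{-p}\sum_{j\le p}\|H^j\psi\|
$$

for every $p$. ∎

*Proof of part (a).* Fix $N$. Divide $[0,t]$ into $n=\lceil N\ln t\rceil$ equal intervals $I_j=[u_{j-1},u_j]$. We will choose successively an admissible center $c_j\in I_j$, at distance at least $|I_j|/5$ from the ends. With $Z_j=Z_{c_j}$, define

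$$
\phi_0=\psi,\qquad \phi_j=\theta(Z_j(u_j))\cdots\theta(Z_1(u_j))\,\psi .
$$

This is the part of the state in which the first $j$ intervals left no record.

By Eq. (9), $\frac d{du}\theta(Z_i)=f_{c_i}\sigma_z\theta'(Z_i)$. Hence $\theta(Z_i(u))$ changes negligibly in norm after $u_i$, and

$$
\phi_j=\theta(Z_j(u_j))\,\phi_{j-1}+\text{negligible}.
\tag{19}
$$

We claim that, for large $t$, one can choose $c_j$ so that

$$
\|\phi_{j-1}\|\ge t^{-N}\quad\Longrightarrow\quad\|\theta(Z_j(u_j))\,\phi_{j-1}\|\le e^{-1}\|\phi_{j-1}\| .
\tag{20}
$$

If the premise fails, we choose $c_j$ arbitrarily, subject to the conditions above.

*Moments of the selected state.* Write $\phi=\phi_{j-1}$ and $u=u_{j-1}$. Expanding $\theta$ in a Fourier integral and combining the displacement operators gives

$$
\phi=\int e^{iX_k(u)}\psi\;d\lambda(q),\qquad k=\sum_{i<j}q_ih_{c_i},
$$

with a complex measure $\lambda$. Let $L\ge1$ be the $L^1$ norm of the Fourier amplitude of $\theta$, and let $|q|=\sum|q_i|$. For every $p$,

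$$
\int(1+|q|)^p\,d|\lambda|\lesssim n^pL^n\lesssim n^p\,t^{N\ln L}.
$$

The power of $t$ here does not depend on $p$.

Conjugation by $e^{iX_k(u)}$ shifts $X_l(u)$ by a number of modulus at most $2\|l\|\|k\|$. It changes $H$ into $H+Y$, where

$$
Y=X_{i\omega k}(u)+\kappa_k(u)\,\sigma_z(u)+\int\omega|k|^2d\omega .
$$

In $(H+Y)^p$, commute all factors $H$ to the right. Each resulting term contains Pauli matrices and at most $p$ fields, acting on a vector $H^i\psi\in\mathcal D$ with $i\le p$.

These fields are of two kinds. The fields $X_{(i\omega)^rk}(u)$ have $[(i\omega)^rk]_u\lesssim|q|$, by Eq. (9). The fields $\varphi((i\omega)^rg)$ at time $u$ cost at most a factor $O(t^\eta)$ each. The scalar coefficients are polynomially bounded in $|q|$, and the total degree in $|q|$ is at most $2p$. Lemma 1 therefore yields

$$
\|X_l(u)^p\phi\|\lesssim n^p\,t^{N\ln L}\,[l]_u^p,\qquad \|H^p\phi\|\lesssim n^{2p}\,t^{N\ln L}\,t^{\eta p}.
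$$

Now assume $\|\phi\|\ge t^{-N}$ and apply Eq. (6) with sufficiently large $p$. We find

$$
\|X_l(u)^r\phi\|\lesssim t^{\delta/4}\,[l]_u^r\,\|\phi\|\quad(r=1,2),\qquad \|H\phi\|\lesssim t^{\eta+\delta/4}\|\phi\| .
\tag{21}
$$

*Formation of the next record.* Equations (5) and (21) give $\|\xi(v)\phi\|\lesssim t^{\eta+\delta/4}\|\phi\|$ at both ends $v$ of $I_j$. Since $H_B=H-V$, the vector $\phi/\|\phi\|$ satisfies the hypothesis of Lemma 2 for large $t$. Let $c_j$ be the center that the lemma provides, and abbreviate $f_j=f_{c_j}$.

We have $[h_{c_j}]_u\lesssim\tau^{-1/2}=t^{-\delta/2}$, because the tail of $f_j$ before $u$ is negligible. By Eq. (21), $\|Z_j(u)\phi\|$ and $\|Z_j(u)^2\phi\|$ are both $o(1)\|\phi\|$. Integrating $\frac d{dv}Z_j^2=2f_j\sigma_zZ_j$ gives

$$
Z_j(u_j)^2=Z_j(u)^2+2\int_{I_j}f_j(v)\sigma_z(v)\,dv\;Z_j(u)+2\iint_{u<v'<v<u_j}f_j(v)f_j(v')\,\sigma_z(v)\sigma_z(v')\,dv\,dv' .
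$$

The total weight in the last term is $1$, up to a negligible error. Also,

$$
\|[\sigma_z(v)\sigma_z(v')-1]\phi\|=\|[\sigma_z(v')-\sigma_z(v)]\phi\|.
$$

Equation (14) thus implies $\|[Z_j(u_j)^2-1]\phi\|=o(1)\|\phi\|$, uniformly in $j$. Since $\theta(z)\le\frac43|z^2-1|$, the claim (20) follows.

*Combining the intervals.* Equations (19) and (20), together with $e^{-n}\le t^{-N}$, give $\|\phi_n\|\lesssim t^{-N}$. The operator $\Theta$ commutes with every $\theta_j=\theta(Z_j(t))$. Therefore

$$
\Theta\psi=\Theta\phi_n+\sum_{j=1}^n\theta_n\cdots\theta_{j+1}\,\Theta\,(1-\theta_j)\psi .
$$

The sum is negligible by Lemma 3. As $N$ is arbitrary and $\Theta=1$ where $|\xi(t)|\le B$, part (a) follows. ∎

## VII. Long-Time Tails

We first show that the sign of the bath coordinate converges. Let $S$ be a smooth function equal to $\mathrm{sgn}$ outside $[-1,1]$. By Eq. (7) and part (a), the time derivative of $S(\xi(t)/t^\rho)\psi$ is negligible. This vector therefore converges, and

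$$
\mathrm{sgn}\,\xi(t)\,\psi=-\Sigma\psi+\text{negligible}.
\tag{22}
$$

Since $\mathcal D$ is dense, this defines $-\Sigma$ as a strong limit of self-adjoint unitary operators. Thus $\Sigma=\Sigma^\dagger$ and $\Sigma^2=1$. As a limit for $t\to\infty$, it commutes with the time evolution.

Next, introduce the instantaneous splitting, the projector onto the upper spin level, and the transverse spin component:

$$
E=\sqrt{\xi^2+\Omega^2},\qquad Q=\frac12+\frac VE,\qquad \sigma_\perp=\frac{\xi\sigma_x-\Omega\sigma_z}{E}.
$$

The operator $\sigma_\perp$ is unitary and exchanges the ranges of $Q$ and $1-Q$. In these terms,

$$
\sigma_x=\frac\Omega E(2Q-1)+\frac\xi E\,\sigma_\perp,\qquad \sigma_z=\frac\xi E(2Q-1)-\frac\Omega E\,\sigma_\perp .
\tag{23}
$$

Suppose that, for some $0<\zeta\le\eta$,

$$
\|E^{-1}\psi_t\|=O(t^{-\zeta})\quad\text{for every }\psi\in\mathcal D .
\tag{24}
$$

By part (a), this holds for $\zeta=\rho$. We now improve the exponent.

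As functions of $\xi$, both $Q'$ and $Q''$ are $O(E^{-2})$. By part (a) and Eq. (24), their norms on $\psi_t$ are $O(t^{-\zeta-\rho})$. Since $[V,Q]=0$, Eq. (7) with large $p$ gives $\|[H,Q]\psi_t\|=O(t^{-\zeta})$.

On the other hand, $QHQ\ge EQ/2$. Up to a negligible term, part (a) then implies

$$
\tfrac12t^\rho\|Q\psi_t\|^2\le\langle Q\psi_t,HQ\psi_t\rangle\le\|Q\psi_t\|\big(\|QH\psi_t\|+\|[H,Q]\psi_t\|\big).
$$

The same estimate holds for $H\psi$, $H^2\psi$, and so on, and each step gains a factor $t^{-\rho}$. After finitely many steps,

$$
\|Q\psi_t\|=O(t^{-\zeta-\rho}).
\tag{25}
$$

Equations (22)–(25) and $|\mathrm{sgn}\,\xi-\xi/E|\le\Omega/E$ give

$$
\|[\sigma_z(t)-\Sigma]\psi\|=O(t^{-\zeta}).
\tag{26}
$$

We insert this into Eq. (5) with $u=0$. The result is

$$
\|[\xi(t)+b(t)\Sigma]\psi\|\lesssim1+\int_0^t(1+t-v)^{\eta-1}(1+v)^{-\zeta}\,dv=O(t^{\eta-\zeta}).
\tag{27}
$$

With Eq. (22), this implies $\|(E-b)\psi_t\|=O(t^{\eta-\zeta})$, where $b=b(t)$. Writing $E^{-1}-b^{-1}=b^{-1}E^{-1}(b-E)$ and using part (a) once more, we obtain

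$$
\|(E^{-1}-b^{-1})\psi_t\|=O(t^{-\zeta-\rho}).
\tag{28}
$$

Hence Eq. (24) also holds with $\zeta$ replaced by $\min\{\eta,\zeta+\rho\}$. After finitely many repetitions, Eqs. (24)–(28) hold with $\zeta=\eta$.

Equations (26) and (27) are now the first two statements of part (b). The third follows from $H_B=H+E/2-EQ$, since $\|E\psi_t\|\,\|Q\psi_t\|\to0$.

For part (c), we take expectations of Eq. (23) in $\psi_t$. Because $\sigma_\perp$ is off-diagonal with respect to $Q$,

$$
C(t)=-\Omega\langle E^{-1}\rangle+O(\|Q\psi_t\|),
$$

$$
P(t)=-\langle\xi/E\rangle+O\big(\|Q\psi_t\|^2+\|Q\psi_t\|\,\|E^{-1}\psi_t\|\big).
$$

The first line, with Eqs. (25) and (28), gives Eq. (11). In the second line, we expand

$$
\xi/E=\mathrm{sgn}\,\xi\,\big[1-\Omega^2/2E^2+O(E^{-4})\big].
$$

Here $\langle E^{-4}\rangle=O(t^{-2\eta-2\rho})$ by part (a) and Eq. (24). Equations (22) and (28) then give Eq. (12). This completes the proof of the theorem. ∎

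## VIII. Dynamic Regime Diagram

The theorem fixes the late-time behavior at every point of the $(s,\alpha)$ plane with $-1<s<0$ and $\alpha>0$. This includes the range $s<-0.75$, where the simulations of Ref. [14] did not converge. No critical coupling separates trapped from untrapped motion. The boundary between coherent and pseudo-coherent dynamics classifies the transient, and our argument does not locate it.

There is also no stationary state in the Hilbert space. Part (a) and the finite moments of $\xi$ in $\psi$ imply that $\langle\psi,\psi_t\rangle$ is negligible for all $\psi\in\mathcal D$. The spectrum of $H$ is therefore purely absolutely continuous.

The empirical rate $\gamma\approx14.5\,\alpha e^{-2.4s}\Omega$ of Ref. [14] is close to the textbook golden-rule value $\pi J(\Omega)/4$. For $\omega_c=10\Omega$, that value is $14.2\,\alpha e^{-2.30s}\Omega$. The golden rule, however, predicts relaxation to $C=-1$. Equation (11) shows that $C(t)\to0$ at every $\alpha>0$, so this description must eventually fail.

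At weak coupling the failure can come late. Prepare the spin with $\sigma_x=-1$ and the bath in the vacuum, so that $\langle H\rangle=-\Omega/2$. Energy conservation, $H_B\ge0$, and Eq. (5) give

$$
C(t)\le-1+\frac{\|g\|+b(t)}{\Omega},\qquad \|g\|^2=2\alpha\omega_c^2\,\Gamma(1-\eta).
\tag{29}
$$

For small $\alpha$, the coherence thus stays close to $-1$ until $b(t)$ is comparable to $\Omega$. This takes a time of order $\alpha^{-1/\eta}$, much longer than $1/\gamma\propto\alpha^{-1}$. In particular, the limits $\alpha\to0$ and $t\to\infty$ do not commute.

The final polarization is nonzero at least for small tunneling. Let $\psi=|{\uparrow}\rangle\otimes|0\rangle$, with $\alpha$, $\eta$, and $\omega_c$ fixed. The estimates leading to Eq. (22) use only upper bounds on $\Omega$, so they are uniform as $\Omega\to0$.

The state $\psi_t$ differs in norm from its $\Omega=0$ counterpart by at most $\Omega t/2$. In that counterpart, $\xi$ is Gaussian with mean $-b(t)$ and variance $\|g\|^2$. Hence $\|(\Sigma-1)\psi\|\le\Omega t+O(t^{-N})$ for every $N$. Choosing $t$ as a small negative power of $\Omega$ gives

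$$
1-P_\infty=\tfrac12\|(\Sigma-1)\psi\|^2=O(\Omega^{2-\epsilon})\quad\text{for every }\epsilon>0 .
\tag{30}
$$

## IX. Reorganization Energy

With an infrared cutoff, the reorganization energy is $\Lambda(\omega_{\rm ir})=\int_{\omega_{\rm ir}}^\infty J(\omega)\,d\omega/\omega$. It diverges as $2\alpha\omega_c(\omega_c/\omega_{\rm ir})^\eta/\eta$ for $\omega_{\rm ir}\to0$ [14]. Comparison with Eq. (3) shows that

$$
b(t)\simeq\Gamma(1-\eta)\cos(\pi\eta/2)\,\Lambda(1/t).
$$

The dynamics thus supplies its own cutoff, of order $1/t$. By Eq. (11), the late-time coherence directly measures the reorganization energy of the modes faster than this cutoff.

The tails survive a sufficiently small physical cutoff. In the model with cutoff and an initial vacuum, the modes below $\omega_{\rm ir}$ remain in their vacuum. Duhamel's formula then shows that restoring their coupling changes $P(t)$ and $C(t)$ by at most

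$$
t\left[\int_0^{\omega_{\rm ir}}J\,d\omega\right]^{1/2}\le\omega_ct\,\sqrt{\frac{2\alpha}{1-\eta}}\left(\frac{\omega_{\rm ir}}{\omega_c}\right)^{(1-\eta)/2}.
\tag{31}
$$

The leading tails in Eqs. (11) and (12) therefore persist in any joint limit $t\to\infty$, $\omega_{\rm ir}\to0$ in which this bound is $o(t^{-2\eta})$. The corresponding time window grows without bound as the cutoff is lowered.

## X. Conclusion

We have shown that quantum $1/f^\eta$ noise with $0<\eta<1$ localizes a tunneling spin at every nonzero coupling. The spin settles into one of two branches, in which it generates the growing bias $\mp b(t)$. The coherence then decays as $t^{-\eta}$, and the polarization approaches any nonzero limit as $t^{-2\eta}$. The amplitudes are given explicitly by Eqs. (11) and (12). These laws complete the finite-time regime diagram of Ref. [14] at long times, and they provide a parameter-free test for simulations of strongly non-Markovian dynamics.

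The proof is restricted to zero temperature and does not cover the marginal case $s=0$, where $b(t)$ grows logarithmically. The value of $P_\infty$ at general parameters and the precise crossover time at weak coupling remain open.
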